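# Superdiffusion at all times in the adiabatic model of a bouncing ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the adiabatic bouncing ball model, a particle of speed $V$ receives kicks of amplitude proportional to $V^{1-z}$. Earlier work predicted $V_{\rm rms}\sim n^{1/(2z)}$ from random phases and a Gaussian closure, and reported a frozen phase at small $z$. We treat the deterministic map rigorously for every $0<z<1/2$. Outside a small set of initial phases, we find all moments of order $p\ge1$ of a fast ensemble whose particles are followed until they slow down. The relative error is small uniformly over all times. The distribution is not Gaussian, and the root mean square velocity grows with exponent $1/(4z)$. For the complete ensemble, with no orbit removed, we deduce $V_{\rm rms}\ge c\,n^{1/(4z)}$ whenever the initial kick amplitude exceeds $2\pi$. The reported frozen phase therefore contains superdiffusive ensembles.

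## I. Introduction

Diffusion often occurs without any external noise. In a periodically kicked system, chaos scrambles the phase of the kicks and the velocity wanders much like a random walk. This picture is the usual description of Fermi acceleration [1] and of transport in the standard map [2]. It is hard to justify over long times, because orbits keep returning to regions where phase space is folded instead of stretched.

Da Silva Junior, Boscolo, da Costa and Barreiro [3] introduced a bouncer in which an adiabatic parameter $z$ controls the diffusion. Assuming random phases and a Gaussian distribution, they obtained $V_{\rm rms}\sim n^{1/(2z)}$. Their simulations at amplitude $\bar\zeta=5$ showed a collapse to zero for $z$ below about $1/2$. Barreiro [4] described this collapse as a phase transition with order parameter $\lim V_{\rm rms}/\sqrt n$, and reported that it persists in larger samples.

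The closest rigorous results concern area-preserving maps with twist $y^\gamma$, where $y$ and $\gamma$ play the roles of $V^z$ and $1/z$. By comparison with a random walk, Dolgopyat [5] proved that escaping orbits have zero measure for $\gamma>5$, and De Simoi [6] reached $\gamma>2$. For the standard map with large parameter $L$, Blumenthal, De Simoi and Zhang [7] proved a central limit theorem over $o(L^{1/4})$ iterations. These statements do not determine the mean energy as $n\to\infty$ at a fixed initial speed. That quantity depends on orbits whose probability tends to zero.

Here we control these rare orbits at all times. We use Dolgopyat's method of standard pairs and De Simoi's idea of crossing a fold in two steps, outside a second-order critical set [6]. The use of powers of $V$ as test functions goes back to Lamperti [8], and the limiting distribution is that of a classical diffusion [9,10]. The new result is that the deterministic map follows this distribution with a relative error that does not grow with time.

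Section II defines the mapping. Section III states the diffusion law and derives it from a local balance of moments. Section IV proves that balance from the chaotic properties of the map, and Sec. V discusses the scope of the results.

## II. The model

We take the mapping of Ref. [3] with restitution coefficient one, which is the case studied there:

$$
V_{n+1}=\bigl|V_n+L(V_n)\sin\phi_n\bigr|,\qquad \phi_{n+1}=\phi_n+V_{n+1},\qquad L(V)=KV^{1-z}. \tag{1}
$$

Here $K=2^z\bar\zeta$, and the absolute value describes re-injection. The map of Ref. [4] is the same after doubling its velocity and shifting the phase index. We denote (1) by $F$, and fix $K>0$ and $0<z<1/2$ throughout. Nothing below depends on the re-injection rule.

The natural ensemble has a fixed speed and a uniform phase. We allow slightly more. A *beam of speed $R$* is a $C^2$ graph $V=g(\phi)$ over an interval of length between $1/2$ and $2\pi$, with $\phi$ uniformly distributed and

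$$
\min g=R,\qquad 0\le g'\le2,\qquad |g''|\le1 .
$$

The initial phase is the only random quantity. We write $\mathbb P$ for probability, $\langle X\rangle$ for the average, and $\langle X;E\rangle=\langle X\mathbf 1_E\rangle$. Thus $V_{\rm rms}(n)=\langle V_n^2\rangle^{1/2}$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. We also set

$$
\nu=\frac1{2z},\qquad \eta=\frac{\min(z,1-2z)}{10},\qquad c_p=\frac{K^2p(p-1)}4 . \tag{2}
$$

## III. Diffusion process

If the phases were random, expanding (1) at high speed would give

$$
\langle V_{n+1}^p\rangle-\langle V_n^p\rangle\approx c_p\langle V_n^{p-2z}\rangle . \tag{3}
$$

Reference [3] closes the equation for $p=2$ with a Gaussian hypothesis. No hypothesis is needed, however: since $c_1=0$, the equations close on the exponents $p=1,\,1+2z,\,1+4z,\dots$. With $x=R^{2z}$ and $t=z^2K^2n$, they lead to the moments

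$$
M_p(n)=R\,\frac{\Gamma(1+p\nu)}{\Gamma(1+\nu)}\;t^{(p-1)\nu}\;{}_1F_1\!\left(-(p-1)\nu;\,1+\nu;\,-\frac xt\right), \tag{4}
$$

as shown in the Appendix. Let $T$ be the first $n$ with $V_n\le\sqrt R$.

**Theorem.** *Every beam of sufficiently large speed $R$ has a subset $G$, with $\mathbb P(G)=1-O(R^{-\eta/2})$, on which $T$ is almost surely finite. For every $p\ge1$,*

$$
\sup_{n\ge1}\left|\frac{\langle V_n^p;\,G,\ T>n\rangle}{M_p(n)}-1\right|\longrightarrow0\qquad(R\to\infty), \tag{5}
$$

*uniformly over beams.*

The set $G$ depends on neither $n$ nor $p$. For one fixed large $R$ we therefore have, at all times,

$$
\langle V_n^2;\,G,\ T>n\rangle\asymp R\,(R^{2z}+n)^{1/(2z)} .
$$

The omitted orbits contribute nonnegative energy. Hence the complete beam satisfies

$$
V_{\rm rms}(n)\ge(1-o(1))\left[R\,\frac{\Gamma(1+2\nu)}{\Gamma(1+\nu)}\right]^{1/2}(z^2K^2n)^{1/(4z)}, \tag{6}
$$

where $o(1)\to0$ as $R\to\infty$, uniformly in $n$. The growth persists at moderate initial speeds.

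**Corollary.** *Let $\phi_0$ be uniform on the circle and let $V_0$ be fixed, with $KV_0^{1-z}>2\pi$. There is $c>0$ such that $V_{\rm rms}(n)\ge c\,n^{1/(4z)}$ for all $n$. In particular, $V_{\rm rms}(n)/\sqrt n\to\infty$.*

For $z=0.4$ and $\bar\zeta=5$, the frozen example of Refs. [3,4], we have $K=5\cdot2^{0.4}>2\pi$. Every $V_0\ge1$ then gives $V_{\rm rms}\ge c\,n^{5/8}$.

The dynamical input is the following form of (3), proved in Sec. IV. It describes a procedure that discards a few orbits at each step. The event $\Omega_m$ consists of the orbits retained up to time $m$.

**Proposition.** *There are constants $N$ and $v_*$ with the following property. For every sufficiently fast beam there exist successively finer finite partitions $\mathcal F_m$, decreasing $\mathcal F_m$-measurable events $\Omega_m$, and $\mathcal F_m$-measurable levels $v_m$. They satisfy $\mathbb P(\Omega_0)=1$ and $\mathbb P(\Omega_N)=1-O(R^{-z})$, and on $\Omega_m$,*

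$$
V_j=v_m\bigl(1+O(v_m^{-z})\bigr),\qquad m\le j\le m+N+1 .
$$

*On $\Omega_m\cap\{v_m\ge v_*\}$, with $n=m+N$ and any real $p$,*

$$
\mathbb P(\Omega_n\setminus\Omega_{n+1}\mid\mathcal F_m)=O(v_m^{-2z-\eta}), \tag{7}
$$

$$
\bigl\langle V_{n+1}^p-V_n^p-c_pV_n^{p-2z};\,\Omega_n\bigm|\mathcal F_m\bigr\rangle=O(v_m^{p-2z-\eta}). \tag{8}
$$

*The implied constants depend only on $z$, $K$ and $p$.*

These errors are conditional, so they shrink together with the surviving population. This is what allows $n$ to be unlimited.

**Proof of the Theorem.**

*Step 1: the moment balance.* Put $\beta=R^{-\eta/2}$, and let $b$ be either $\sqrt R/2$ or $2\sqrt R$. Let $\sigma$ be the first $m$ at which the orbit is in $\Omega_m$ and $v_m<b$, with $\sigma=\infty$ if there is none. Define

$$
\Lambda_n=\Omega_n\cap\{\sigma>n-N\},\qquad \mu_n(p)=\langle V_n^p;\Lambda_n\rangle,\qquad \Sigma_n(p)=\sum_{m<n}\mu_m(p).
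$$

On $\Lambda_n$, all speeds up to time $n+1$ exceed $b/2$. An orbit leaves $\Lambda_n$ either by being discarded or because $\sigma=n+1-N$. In the second case $V_{n+1}\asymp b$. The event $\{\sigma>n-N\}$ is $\mathcal F_{n-N}$-measurable, so (7) and (8) give, for $n\ge N$,

$$
\mu_{n+1}(p)=\mu_n(p)+c_p\mu_n(p-2z)+O\bigl(\mu_{n-N}(p-2z-\eta)\bigr)+O\bigl(b^p\,\mathbb P(\sigma=n+1-N)\bigr). \tag{9}
$$

For $n\le N$ we have $\mu_n(p)=(1+O(\beta))R^p$. Summation yields, uniformly in $n$,

$$
\mu_n(p)=(1+O(\beta))R^p+c_p\Sigma_n(p-2z)+O\bigl(\Sigma_n(p-2z-\eta)\bigr)+O(b^p). \tag{10}
$$

Moreover $\Sigma_n(p-2z-\eta)\lesssim\beta\,\Sigma_n(p-2z)$. Whenever $c_p\ne0$, the third term is thus a relative error $O(\beta)$ in the second.

*Step 2: three exponents.* For $p=1-\eta$ we have $c_p<0$. Since $\mu_n(p)\ge0$, Eq. (10) gives

$$
\Sigma_\infty(1-2z-\eta)=O(R^{1-\eta}).
$$

This bounds the error for $p=1$, so $\mu_n(1)=(1+O(\beta))R$ for all $n$. For $p=-\eta$ we have $c_p>0$ and $\mu_n(p)=O(\beta)$. Hence

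$$
\Sigma_\infty(-2z-\eta)=O(\beta). \tag{11}
$$

*Step 3: all moments.* For $p=1+2zk$ we have $c_p=z^2K^2k(k+\nu)$. Define polynomials by

$$
P_0=1,\qquad P_k(x,t)=x^k+k(k+\nu)\int_0^tP_{k-1}(x,s)\,ds . \tag{12}
$$

They increase with $t$ and satisfy $P_k\asymp(x+t)^k$. Replacing the integral by its sum over collisions therefore causes a relative error $O(1/x)$. Induction in (10) gives

$$
\mu_n(1+2zk)=(1+O(\beta))\,R\,P_k(x,t)
$$

for each $k$, uniformly in $n$.

Take any sequence of beams with $R\to\infty$ and any sequence of times $n$. Pass to a subsequence along which $x/(x+t)$ converges. Consider the variable $V_n^{2z}/(x+t)$ under the measure $R^{-1}V_n\mathbf 1_{\Lambda_n}d\mathbb P$. Its total mass tends to one, and its integer moments converge to those of a law described in the Appendix.

That law has an exponential moment, so it is determined by its moments. The distributions therefore converge weakly. Since all integer moments are bounded, all positive real moments converge too. The sequences were arbitrary, so

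$$
\sup_{n\ge1}\bigl|\mu_n(p)/M_p(n)-1\bigr|\to0\qquad(p\ge1). \tag{13}
$$

*Step 4: the set $G$.* Use superscripts $-$ and $+$ for $b=\sqrt R/2$ and $b=2\sqrt R$. Let $G$ be the complement of $\bigcup_n(\Lambda_n^-\setminus\Omega_{n+1})$. The bound on $\mathbb P(\Omega_N)$, together with (7) and (11), gives $\mathbb P(G^c)=O(\beta)$. By construction,

$$
G\cap\Lambda_n^+\subset G\cap\{T>n\}\subset\Lambda_n^- ,\qquad \Lambda_n^+\subset\Lambda_n^- . \tag{14}
$$

For $n\ge N$, condition on an element of $\mathcal F_{n-N}$ contained in $\Omega_{n-N}\cap\{\sigma^->n-N\}$. Equation (9) holds for the conditional measure from time $n$ onward. Summing it with $p=-\eta$ gives the bound (11) for that measure, from time $n-N$ onward. By (7), the conditional probability of $\Lambda_n^-\setminus G$ is $O(\beta)$. Since $V_n\asymp v_{n-N}$ there,

$$
\langle V_n^p;\Lambda_n^-\setminus G\rangle\lesssim\beta\,\mu^-_{n-N}(p)\lesssim\beta M_p(n).
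$$

For $n<N$ the final bound follows directly from $\mathbb P(G^c)=O(\beta)$. Together with (13) and (14), this proves (5).

Finally, for any $y>0$,

$$
\mathbb P(\Lambda_n^-)\le y^{-1}\mu_n^-(1)+y^{2z+\eta}\mu_n^-(-2z-\eta).
$$

Letting $n\to\infty$ and then $y\to\infty$ shows that $T<\infty$ almost surely on $G$. ∎

**Proof of the Corollary.** Choose $0<\alpha\le\pi/6$ with $L(V_0)(1-\sin\alpha)\ge2\pi$. Let $g\ge V_0$ be a smooth nondecreasing graph over $[\alpha,\pi/2]$, starting with $g=V_0$. The next phase, $f=\phi+g+L(g)\sin\phi$, satisfies

$$
f'\ge1+L(g)\cos\phi,\qquad f(\pi/2)-f(\alpha)\ge\pi/2-\alpha+2\pi .
$$

The image is a graph $g_1$ with slope $1-1/f'\in[0,1)$. It covers a $2\pi\mathbb Z$-translate of $[\alpha,\pi/2]$, and its minimum has risen by at least $L(V_0)\sin\alpha$. Repeating this produces graphs of arbitrarily large height.

Once the height is large, continue with $[\pi/6,\pi/3]$, where $f'\ge L(g)/2$. The image again covers a translate of the interval, and

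$$
|g_1''|=|f''|/f'^3\lesssim\bigl(L(g)+|g''|\bigr)/L(g)^3 .
$$

After finitely many further steps, $|g''|\le1$. At some time $n_0$, the distribution of the ensemble thus dominates a positive multiple of a beam fast enough for (6). Applying (6) to this beam, and decreasing $c$ to cover $n\le n_0$, proves the claim. ∎

## IV. Chaotic properties

We now prove the Proposition. Each estimate concerns a fixed number of collisions near a large reference speed $v$. Constants may depend on that number, but not on $v$. Put

$$
L=L(v),\qquad \varepsilon=L/v,\qquad \lambda=v^\eta,\qquad a(\phi)=L|\cos\phi|,\qquad a_j=a(\phi_j).
$$

Since $\varepsilon L=K^2v^{1-2z}$ and $z<1/2$, for large $v$ we have

$$
\lambda^4\le\varepsilon L,\qquad \varepsilon\lambda\le1,\qquad \lambda^6\le L, \tag{15}
$$

and $\lambda$ exceeds any fixed power of $\log L$.

The orbits stay in a band $|V-v|\le CL$. In this band there is no re-injection, $F$ is a diffeomorphism onto its image, and $\|DF\|\lesssim L$. Also $L(V)=L(1+O(\varepsilon))$, $L'(V)=O(\varepsilon)$ and $L''(V)=O(\varepsilon/v)$. Phases are lifted to the real line, so $V_{j+1}=\phi_{j+1}-\phi_j$.

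### A. Phase space

Define

$$
B(\phi,V)=1+L'(V)\sin\phi,\qquad A(\phi,V)=1+B(\phi,V)+L(V)\cos\phi,
$$

and write $A_j,B_j$ for their values at time $j$.

An *arc* is a graph $V=g(\phi)$ with $0\le g'\le2$ over an interval $I$ of length at most $2\pi$. Let $f$ be the next phase along it. Where $f'\ne0$, the image is a graph $g_1$, and

$$
f'=A-B(1-g'),\qquad |f''|\lesssim L+|g''|,\qquad g_1'=1-\frac1{f'},\qquad g_1''=\frac{f''}{f'^3}. \tag{16}
$$

A collision is *regular* if $a\ge\lambda/4$. In that case $a/2\le|f'|\le2a$. Let $\mathcal E_j$ be the event that collisions $0,\dots,j-1$ are regular.

A *segment* of level $v=\min g$ is a $C^2$ arc carrying a positive $C^1$ probability density $\rho$, with

$$
v^{-4}\le|I|\le5v^{-4},\qquad |g''|\le L,\qquad |(\log\rho)'|\le v^2 .
$$

Segments are very short standard pairs. A segment is *critical* if $a\le\lambda$ somewhere on it, with $a$ and $\lambda$ computed at its own level. Relative to any other reference speed in the band, critical segments lie in $\{a\le2\lambda\}$ and noncritical ones lie in $\{a\ge\lambda/2\}$.

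**Lemma 1.** *The image under $F$ of a noncritical segment can be cut into segments, each carrying the renormalized transported density. The same holds for the image under $F^2$ of a critical segment on which $|d\phi_2/d\phi_0|\ge\lambda^2$.*

*Proof.* In the first case, (16) gives $|1-g_1'|\lesssim\lambda^{-1}$ and $|g_1''|\lesssim L\lambda^{-3}$. The new density has logarithmic derivative $O(v^2/\lambda+L/\lambda^2)$.

In the second case $|f'|\le2\lambda$. Differentiating with respect to $\phi_0$ gives

$$
\phi_2'=A_1f'-B_1,\qquad \phi_2''=A_1f''+O(L\lambda^2). \tag{17}
$$

Hence $f'\phi_2''-f''\phi_2'=B_1f''+O(L\lambda^3)=O(L\lambda^3)$. The second image $g_2$ therefore satisfies

$$
|1-g_2'|=\frac{|f'|}{|\phi_2'|}\le\frac2\lambda,\qquad |g_2''|=\frac{|f'\phi_2''-f''\phi_2'|}{|\phi_2'|^3}\lesssim\frac L{\lambda^3}.
$$

Its density has logarithmic derivative $O(v^2/\lambda^2+L^2/\lambda^4)$.

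In both cases the image is longer than $2v^{-4}$. Cut it into equal pieces of length between $2v^{-4}$ and $4v^{-4}$. Their levels are $v(1+O(\varepsilon))$, so they are segments. ∎

### B. Stretching and area

Let $\operatorname{ar}(S)$ be the area of a subset $S$ of the band, divided by $L$. Let $S^{(r)}$ be the $2v^{-r}$-neighborhood of $S$. The next lemma bounds probabilities by areas, down to any fixed power of $1/v$.

**Lemma 2.** *(a) For an arc with $|I|\ge1/2$ and uniform density, and for any fixed $j$,*

$$
\mathbb P\Bigl(\min_{0\le i\le j}a_i\le4\lambda\Bigr)\lesssim\lambda/L .
$$

*(b) For each $r\ge4$ there is an integer $j(r)$, nondecreasing in $r$, such that for any segment and any fixed $j\ge j(r)$,*

$$
\mathbb P\bigl(\mathcal E_j,\ (\phi_j,V_j)\in S\bigr)\lesssim\lambda^2\operatorname{ar}(S^{(r)}).
$$

*Proof.* In each quadrant, divide the regular phases into intervals $\Delta$ on which $a_\Delta\le a\le2a_\Delta$, where $a_\Delta$ takes dyadic values. There are $O(\log L)$ intervals, and they satisfy $a_\Delta\ge\lambda/8$ and $|\Delta|\lesssim a_\Delta/L$.

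Give the initial arc the weight $w=\sup\rho$. Form the children of an arc by restricting it to each $\Delta$, applying $F$, and cutting at $\phi\in2\pi\mathbb Z$. A child has its parent's weight divided by $a_\Delta$. The arcs of generation $j$ carry the image of $\mathcal E_j$, and the density on each is at most $2^jw$.

*Total weight.* The sum $\sum w|I|$ starts at most $2$ and grows by a factor at most $4$ per generation. An arc has $O(1+a_\Delta|I\cap\Delta|)$ children from $\Delta$. The total weight $Z_j$ therefore obeys $Z_{j+1}\lesssim Z_j/\lambda+1$, so

$$
Z_j\lesssim1+\lambda^{-j}\sup\rho .
$$

In case (a) this gives $\mathbb P(\mathcal E_i,\,a_i\le4\lambda)\lesssim\lambda/L$. Summing over the first $i$ with $a_i\le4\lambda$ proves (a). For a segment, $Z_j\lesssim1$ once $\lambda^j\ge v^4$.

*Large scales.* For $\delta\ge1$, let $Z_j(\delta)$ be the supremum of the total weight of the arcs meeting a horizontal strip of height $\delta$. Put $h_\Delta=1+a_\Delta^2/L$.

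On $\Delta$, the kick $L\sin\phi$ varies by $O(h_\Delta)$. A parent whose child from $\Delta$ meets a given strip must therefore meet a fixed strip of height $C(\delta+h_\Delta)$. Each parent has $O(\min(\delta,h_\Delta))$ such children, since its image has length $O(h_\Delta)$ and slope at least $1/2$. Thus

$$
Z_{j+1}(\delta)\lesssim\sum_\Delta\frac{\min(\delta,h_\Delta)}{a_\Delta}\,Z_j\bigl(C(\delta+h_\Delta)\bigr).
$$

The dyadic sums satisfy

$$
\sum_\Delta\frac{\min(\delta,h_\Delta)(\delta+h_\Delta)}{a_\Delta}\le2\delta\sum_\Delta\frac{h_\Delta}{a_\Delta}\lesssim\delta,
$$

$$
\sum_\Delta\frac{\min(\delta,h_\Delta)}{a_\Delta}\lesssim\frac1\lambda+\sqrt{\frac\delta L}\lesssim\frac1\lambda+\frac{\lambda\delta}L .
$$

A bound $Z_j(\delta)\le\alpha\delta/L+\alpha'$ hence passes to the next generation with coefficients $C(\alpha+\lambda\alpha')$ and $C\alpha'/\lambda$. Start from $\alpha=0$ and $\alpha'=O(1)$. After $i$ steps, $\alpha\lesssim\lambda$ and $\alpha'\lesssim\lambda^{-i}$. Consequently there is $j_1$ such that

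$$
Z_j(\delta)\lesssim\lambda\delta/L\qquad(\delta\ge1,\ j\ge j_1). \tag{18}
$$

*Small scales.* Call a graph $\phi=h(V)$ *steep* if $|h'|\le1/4$. Let $Y_j(\delta)$ be the supremum, over steep curves of height at most $\delta$, of the total weight of their intersections with generation $j$. A steep curve meets an arc a bounded number of times, so (18) also bounds $Y_j(\delta)$ for $\delta\ge1$.

For $\delta\le1$, pull the curve back by $F$. The previous phase $\phi_-=h(V)-V$ has derivative in $[-5/4,-3/4]$. Differentiating $V=V_-+L(V_-)\sin\phi_-$ gives $|dV_-/d\phi_-|\asymp a_\Delta$ over $\Delta$. This part of the preimage is therefore steep and has height at most $Ca_\Delta\delta$. Hence

$$
Y_{j+1}(\delta)\le\sum_\Delta a_\Delta^{-1}\,Y_j(Ca_\Delta\delta).
$$

By induction, for every $\delta>0$,

$$
Y_{j_1+i}(\delta)\lesssim(\log L)^i\,\frac\lambda L\,(\delta+\lambda^{-i}).
$$

Take $\delta=v^{-r}$ and $i\ge r/\eta$. Integrating over vertical lines, every square of side $\delta$ receives mass $O(\lambda^2\delta^2/L)$. Summing over the grid squares that meet $S$ proves (b). ∎

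We need the areas of three kinds of sets.

**Lemma 3.** *For $s,s'>0$ and fixed $j$,*

$$
\operatorname{ar}\{|A_0|\le s,\ |A_1|\le s'\}\lesssim ss'/L^2,
$$

*and the same holds with $a_i$ in place of $|A_i|$. Furthermore,*

$$
\operatorname{ar}\{|A_0A_1|\le5\lambda^2\}\lesssim\frac{\lambda^3}{L^2},\qquad
\operatorname{ar}\Bigl\{a_0\le4\lambda,\ \min_{1\le i\le j}a_i\le4\lambda\Bigr\}\lesssim\frac{\lambda^2}{L^2}. \tag{19}
$$

*Proof.* Use the coordinates $(\phi_0,\phi_1)$, whose Jacobian is $B_0\asymp1$. The band is covered by $O(L)$ squares of side $2\pi$. On each square,

$$
A_i/L(V_i)=\cos\phi_i+O(1/L)\quad\text{in the }C^1\text{ norm},\qquad i=0,1 .
$$

Near the common zeros of the two cosines, these two functions form coordinates with Jacobian bounded below. This proves the first bound when $s,s'\le L/4$. If only one of $s,s'$ is at most $L/4$, integrate in the corresponding phase alone. The remaining case is trivial. The same proof applies to $a_i$.

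For the product, decompose dyadically in $|A_0|$ between $\lambda^2/L$ and $CL$. Each of the $O(\log L)$ ranges contributes $O(\lambda^2/L^2)$, as does the range $|A_0|\le\lambda^2/L$.

For the last bound, fix $\phi_0$. The image of this vertical line consists of $O(L)$ arcs of slope one, to which Lemma 2(a) applies. Then integrate over $\{a_0\le4\lambda\}$, which has length $O(\lambda/L)$. ∎

A displacement of size $2v^{-4}$ changes $a_0$, $a_1$ and $A_0A_1$ by $o(1)$. Lemmas 2 and 3 therefore give, for any segment,

$$
\mathbb P(\mathcal E_j,\ a_j\le s,\ a_{j+1}\le s')\lesssim\lambda^2ss'/L^2\qquad(s,s'\ge1,\ j\ge j(4)). \tag{20}
$$

Taking $s'=L$ gives a bound for a single collision.

### C. Phase averages

Choose a smooth function $0\le\chi\le1$ that vanishes on $[0,1/4]$ and equals one on $[1/2,\infty)$. Put

$$
W_k=\prod_{j<k}\chi(a_j/\lambda),\qquad \theta_j=\chi(a_j/\sqrt L).
$$

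The weight $W_k$ vanishes outside $\mathcal E_k$.

We use two classical estimates for large $y$. Van der Corput's lemma [11] gives

$$
\Bigl|\int_0^\phi e^{\mathrm iy\sin s}\psi(s)\,ds\Bigr|\lesssim y^{-1/2}\|\psi\|_{C^1}\qquad(0\le\phi\le2\pi).
$$

Stationary phase [12] gives $\int_{\mathbb T^d}e^{\mathrm iy\Psi}\psi=O(y^{-d/2})$ when $\Psi$ has only nondegenerate critical points. This bound is uniform under small smooth perturbations of $\Psi$, and for $\psi$ bounded in $C^\infty$.

**Lemma 4.** *There is $k_0$ such that, for any segment, any real $q$ and $k=k_0$,*

$$
\bigl\langle W_k(V_k/v)^qe^{\mathrm i\phi_k}\bigr\rangle=O(\varepsilon/\lambda),\qquad
\bigl\langle W_k(V_k/v)^qe^{2\mathrm i\phi_k}\bigr\rangle=O(1/\lambda).
$$

*Proof.* All indices $k$ below are fixed and sufficiently large.

*Integration by parts.* On $\mathcal E_k$ define

$$
D_0=v^2,\qquad D_k=\frac L{a_{k-1}^2}+\frac{D_{k-1}}{a_{k-1}} .
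$$

Let primes denote derivatives in $\phi_0$. By (16) and the chain rule, $|(\rho W_k/\phi_k')'|\lesssim\rho D_k$. Here the derivative of $\chi(a_j/\lambda)$ in $\phi_j$ is $O(L/a_j)$, the same bound as for the distortion $f''/f'$ of that step. For any $C^1$ function $H$ on the segment it follows that

$$
\Bigl|\Bigl\langle W_k\frac{dH}{d\phi_k}\Bigr\rangle\Bigr|\lesssim\langle|H|D_k;\mathcal E_k\rangle+L^{-1}\sup|H| . \tag{21}
$$

The last term covers the endpoints, where $\rho W_k/|\phi_k'|\lesssim v^4\lambda^{-k}$.

We claim that

$$
\langle D_{k-1}/a_{k-1};\mathcal E_k\rangle\lesssim\frac{\lambda^2}L,\qquad
\langle D_k;\ \mathcal E_k,\ a_{k-1}\ge\sqrt L/4\rangle\lesssim\frac{\lambda^2}{\sqrt L}. \tag{22}
$$

Expanding the recursion writes $D_{k-1}/a_{k-1}$ as an initial term plus the terms $L/(a_j^2a_{j+1}\cdots a_{k-1})$ with $j\le k-2$. The initial term and those with $j<j(4)$ are $O(v^2\lambda^{j(4)-k})$. Each remaining term is at most $L/(a_j^2a_{j+1})$, whose mean is $O(\lambda L^{-1}\log L)$ by a dyadic sum in (20). This proves the first bound. Another dyadic sum, applied to $L/a_{k-1}^2$, proves the second.

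*Averaging one phase.* Let $u(\phi,V)$ be smooth and periodic in $\phi$, with phase average $\bar u(V)$. Put $U=\int_0^\phi(u-\bar u)\,d\phi$, and let $\|\cdot\|$ be the supremum over the band. For $\kappa\in\{0,1\}$, apply (21) to

$$
H=\theta_{k-1}e^{-\mathrm i\kappa\phi_{k-1}}U(\phi_k,V_k).
$$

The first two factors have derivatives $O(L/a_{k-1}^2)$ in $\phi_k$, and $|dV_k/d\phi_k|\le2$. By (22),

$$
\bigl|\bigl\langle W_k\theta_{k-1}e^{-\mathrm i\kappa\phi_{k-1}}(u-\bar u)(\phi_k,V_k)\bigr\rangle\bigr|\lesssim\lambda^2L^{-1/2}\|U\|+\|\partial_VU\| . \tag{23}
$$

Take $\kappa=0$, and use (20) to remove $\theta_{k-1}$ and the last factor of $W_k$. This gives

$$
\langle W_k\,u(\phi_k,V_k)\rangle=\langle W_{k-1}\,\bar u(V_k)\rangle+O\bigl(\lambda^2L^{-1/2}\|u\|+\|\partial_Vu\|\bigr). \tag{24}
$$

With $u=(V/v)^qe^{2\mathrm i\phi}$, this proves the second assertion of the lemma. With $u=((V/v)^q-1)e^{\mathrm i\phi}$, which has size $O(\varepsilon)$, it reduces the first assertion to $q=0$. It remains to estimate $\langle W_{k+1}e^{\mathrm i\phi_{k+1}}\rangle$, which we split using $1=(1-\theta_{k-1})+\theta_{k-1}$.

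*Orbits near a fold.* In the part containing $1-\theta_{k-1}$, inserting $\theta_k$ costs $O(\lambda^2/L)$ by (20). Apply (21) at time $k+1$ to $H=(1-\theta_{k-1})\theta_ke^{\mathrm i\phi_{k+1}}$. The cutoffs have derivatives $O(D_{k+1})$, so what remains is bounded by a constant times

$$
L^{-1}+\bigl\langle L/a_k^2+D_k/a_k;\ \mathcal E_{k+1},\ a_{k-1}\le\sqrt L,\ a_k\ge\sqrt L/4\bigr\rangle .
$$

By (20) and (22), this is $O(\lambda^2/L)$.

*The other orbits.* In the part containing $\theta_{k-1}$, replacing $W_{k+1}$ by $W_k$ costs $O(\lambda^3/L)$. The mapping gives

$$
e^{\mathrm i\phi_{k+1}}=e^{-\mathrm i\phi_{k-1}}u(\phi_k,V_k),\qquad u(\phi,V)=e^{\mathrm i(2\phi+L(V)\sin\phi)} .
$$

Here $\bar u=J_2(L(V))$, the Bessel term known from the work of Rechester and White [13]. Van der Corput's lemma gives $\|U\|\lesssim L^{-1/2}$ and $\|\partial_VU\|\lesssim\varepsilon L^{-1/2}$, and the same bounds for $\bar u$ and $\partial_V\bar u$. Apply (23) with $\kappa=1$, then remove the cutoffs at time $k-1$ as before. We obtain

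$$
\langle W_{k+1}e^{\mathrm i\phi_{k+1}}\rangle=\bigl\langle W_{k-1}e^{-\mathrm i\phi_{k-1}}J_2(L(V_k))\bigr\rangle+O\bigl(\lambda^3/L+\varepsilon L^{-1/2}\bigr). \tag{25}
$$

The Bessel factor has size $L^{-1/2}$, which is too large when $z\ge1/3$. It oscillates with $V_k$, however, and several collisions average it out.

The observable on the right of (25) is a function of $(\phi_{k-1},V_{k-1})$ with size $O(L^{-1/2})$ and $V$-derivative $O(\varepsilon L^{-1/2})$. Averaging over the phase and composing with $F$ preserve these bounds. We may therefore apply (24) a fixed number $d$ of times without enlarging the error in (25). The result is a weighted mean of the integrals

$$
\int_{\mathbb T^d}e^{-\mathrm i\vartheta_d}J_2(L(y_d))\,\frac{d\vartheta}{(2\pi)^d},\qquad y_j=y_{j-1}+L(y_{j-1})\sin\vartheta_j,\quad y_0=V_{k-d}.
$$

Put $\varepsilon_0=Ky_0^{-z}\asymp\varepsilon$. The ratio $y_d/y_0$ is a smooth function of $(\varepsilon_0,\vartheta)$, and

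$$
L(y_d)=L(y_0)\bigl[1+(1-z)\varepsilon_0\Psi(\vartheta)\bigr],\qquad \Psi=\sum_{j=1}^d\sin\vartheta_j+O(\varepsilon_0)\ \text{ in }C^\infty .
$$

Now use $J_2(y)=\sqrt{2/(\pi y)}\cos(y-5\pi/4)+O(y^{-3/2})$ and stationary phase. The integral is

$$
O\bigl(L^{-1/2}(\varepsilon L)^{-d/2}+L^{-3/2}\bigr),
$$

which is $O(1/L)$ for $d\ge(1-z)/(1-2z)$. By (15), the whole right side of (25) is $O(\varepsilon/\lambda)$. ∎

### D. Transport properties

We can now construct the events of the Proposition. Set

$$
\ell_1=j(4)+2,\qquad r=\ell_1+2,\qquad \ell=j(r)+2,\qquad N=2\ell+k_0+1 .
$$

Cut the beam into segments and evolve them by Lemma 1. A critical segment at time $n$ is *fresh* if it has no critical ancestor at times $n-\ell,\dots,n-1$. The rules are as follows.

1. A noncritical segment advances one step.
2. A fresh critical segment on which $|d\phi_{n+2}/d\phi_n|\ge\lambda^2$ advances two steps, skipping time $n+1$.
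3. Every other critical segment is discarded.

Segments of level below $v_*/2$ are also discarded, where $v_*$ is large enough for all the preceding estimates. This does not affect the $N+1$ steps that follow a level at least $v_*$.

Let $\Omega_m$ be the event of not being discarded before time $m$. On it, the current segment is the one occupied at time $m$, or at time $m-1$ if $m$ is skipped. Let $v_m$ be its level. The preimages of the current segments and of those already discarded form $\mathcal F_m$. Conditioning on such a preimage gives exactly the density carried by the segment.

The comparison of $V_j$ with $v_m$ follows from (1). Lemma 2(a) gives $\mathbb P(\Omega_N^c)\lesssim\lambda/L\lesssim R^{-z}$, with reference speed $R$.

Condition now on a segment of level $v\ge v_*$, with any previous history, and reset its time to zero. We claim that for fixed $n\ge2\ell$,

$$
\mathbb P(\text{critical at }n)\lesssim\lambda^3/L,\qquad \mathbb P(\text{discarded at }n)\lesssim\lambda^6/L^2 . \tag{26}
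$$

A fresh critical segment at a time $n'\ge\ell$ descends from a segment at time $n'-\ell+1$ through $\ell-1$ regular collisions. Conditioning on that ancestor, we may apply Lemma 2(b) at time $n'$ or $n'-1$, at either scale $v^{-4}$ or $v^{-r}$. In particular, a fresh critical segment at time $n'$ has probability $O(\lambda^3/L)$. There are three ways to be discarded at time $n$.

*A fresh segment is not stretched enough.* At some point of it, (17) gives $|A_{n+1}f_n'|\le(1+o(1))\lambda^2$, where $f_j'=d\phi_{j+1}/d\phi_j$. By (16),

$$
f_n'=A_n-B_n/f_{n-1}',\qquad |f_{n-1}'|\ge|A_{n-1}|/2 .
$$

Either $|A_n|\le2|f_n'|$, in which case $|A_nA_{n+1}|\le3\lambda^2$, or $|A_n|\le2|B_n/f_{n-1}'|$, in which case $|A_{n-1}A_n|\le5$. These products vary by $o(1)$ along the segment. At time $n$ or $n-1$, all its orbits thus lie in $\{|A_0A_1|\le4\lambda^2\}$. Lemma 2(b) and (19) bound the probability by $O(\lambda^5/L^2)$.

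*The last critical ancestor occurred at time $n-i$, with $i\le\ell_1$.* That ancestor was retained, so it was fresh. At time $n-i$ the orbit lies in

$$
\Bigl\{a_0\le2\lambda,\ \min_{1\le j\le\ell_1}a_j\le2\lambda\Bigr\}.
$$

Since $\|DF\|\lesssim L$ and $r=\ell_1+2$, the $2v^{-r}$-neighborhood of this set lies in the last set of (19). The probability is $O(\lambda^4/L^2)$.

*The last critical ancestor occurred at time $n-i$, with $\ell_1<i\le\ell$.* That ancestor was again fresh, which has probability $O(\lambda^3/L)$. From its child at time $n-i+2$, the orbit makes $i-2\ge j(4)$ regular collisions and then enters $\{a\le2\lambda\}$. By (20), the conditional probability of this is $O(\lambda^3/L)$. The product is $O(\lambda^6/L^2)$.

This proves the second bound in (26). The first follows because every critical segment is fresh or discarded. By (15),

$$
\lambda^6/L^2\le\varepsilon^2/\lambda\asymp v^{-2z-\eta}.
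$$

Taking $n=N$ or $N+1$, according to whether time $m$ was skipped, proves (7).

For (8), Taylor's formula gives

$$
V_{n+1}^p-V_n^p-c_pV_n^{p-2z}=pKV_n^{p-z}\sin\phi_n-c_pV_n^{p-2z}\cos2\phi_n+O(v^p\varepsilon^3).
$$

Let $W$ be the weight $W_{k_0}$ of the segment occupied at time $n-k_0$. Put $W=0$ if that time is skipped or the orbit was discarded earlier. Then $W=\mathbf 1_{\Omega_n}$ unless a critical segment occurs at one of the times $n-k_0-1,\dots,n-1$. By (26) and (15),

$$
\langle|W-\mathbf 1_{\Omega_n}|\rangle\lesssim\lambda^3/L\le\varepsilon/\lambda .
$$

The Taylor expression is $O(v^p\varepsilon)$, so replacing $\mathbf 1_{\Omega_n}$ by $W$ costs $O(v^p\varepsilon^2/\lambda)$. Lemma 4, applied to each segment at time $n-k_0$, bounds the means of both trigonometric terms by the same quantity. The remainder obeys this bound too, because $\varepsilon\lambda\le1$. This proves (8) and completes the proof of the Proposition. ∎

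## V. Conclusions and outlook

For $0<z<1/2$, the moment equations of the adiabatic bouncer can be derived from the deterministic map and solved without a closure hypothesis. The scale $n^{1/(2z)}$ of Ref. [3] is the speed of the particles that carry the energy. These particles form a fraction of order $R\,n^{-1/(2z)}$ of the beam, which lowers the exponent of the root mean square velocity to $1/(4z)$.

The mean energy of the complete ensemble still grows faster than linearly. Under the condition of the Corollary, the order parameter of Ref. [4], evaluated with a continuum of initial phases, is infinite for every $z<1/2$. Individual orbits may nevertheless freeze. A finite sample can lose its last fast particle, which is a plausible explanation of the collapse seen in simulations.

Two questions remain open here. The upper bound holds on $G$ and before time $T$. For the complete ensemble we have proved only the lower bound, and matching it would require control of the exceptional orbits and of those that return from low speed. The range $z\ge1/2$ is also not covered. There, our bound of roughly $L^{-2}$ on the loss per collision is no longer small over the $\varepsilon^{-2}$ collisions needed to change the speed appreciably.

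## Appendix: Anomalous distribution

For $x\ge0$ and $t>0$, let $j$ be a Poisson variable of mean $x/t$. Given $j$, let $X/t$ have the Gamma distribution of shape $1+\nu+j$. For $t=0$, put $X=x$. Summing over $j$ gives

$$
\langle e^{sX}\rangle=(1-st)^{-1-\nu}\exp\frac{sx}{1-st}\qquad(st<1).
$$

Expanding in $s$,

$$
\langle X^k\rangle=\sum_{j=0}^k\binom kj\frac{\Gamma(1+\nu+k)}{\Gamma(1+\nu+j)}\,x^jt^{k-j}.
$$

These polynomials satisfy (12), so they equal $P_k(x,t)$. For real $q\ge0$,

$$
\langle X^q\rangle=t^qe^{-x/t}\sum_{j\ge0}\frac{(x/t)^j}{j!}\frac{\Gamma(1+\nu+j+q)}{\Gamma(1+\nu+j)}
=t^q\,\frac{\Gamma(1+\nu+q)}{\Gamma(1+\nu)}\,{}_1F_1\!\left(-q;1+\nu;-\frac xt\right),
$$

where the last step is Kummer's transformation. Hence $M_p(n)=R\langle X^{(p-1)\nu}\rangle$, which is (4).

The moments are homogeneous in $(x,t)$. By the generating function, they are continuous and positive on the compact set $x+t=1$, $x,t\ge0$. Therefore $M_p(n)\asymp R(x+t)^{(p-1)\nu}$. Each Gamma ratio in the series is at least its value at $j=0$, which gives the constant in (6).

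When $x/t\to0$, the variable $X/t$ tends to a Gamma variable of shape $1+\nu$. Undoing the weight $V/R$ used in Step 3 gives the profile

$$
\frac{2zR}{\Gamma(1+\nu)\,t^{1+\nu}}\;V^{2z-1}\exp\!\left(-\frac{V^{2z}}t\right),\qquad t=z^2K^2n .
$$

It describes the fast particles when $R\to\infty$ and $n/R^{2z}\to\infty$, at any relative rate, in the sense of weak convergence after weighting by $V/R$ and rescaling. This stretched exponential replaces the Gaussian of Ref. [3]. It is the known long-time profile of the driftless diffusion with variance rate $K^2V^{2-2z}/2$, absorbed at zero [9,10].
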